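# Cohen–Macaulay path ideals of graphs of large girth, and the Betti numbers of path ideals of all trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Gunderson, Morey, Paulsen and Polstra classified the trees whose $t$-path ideal is Cohen–Macaulay, and computed the depth when the tree is a path. We extend the classification to all graphs of girth at least $3t/2+3$. Two new infinite families appear, and the girth bound is optimal up to an additive constant of at most 2. We also give a subtraction-free recursion for all graded Betti numbers, and hence the depth and regularity, of the $t$-path ideal of every tree.

## 1. Introduction

Graphs are finite, simple and undirected. A *$t$-path* is a path with $t$ vertices, not necessarily induced. The ideal $I_t(G)\subset R=\Bbbk[V(G)]$ is generated by the products of the vertices of the $t$-paths of $G$.

A vertex set is *free* if it contains no $t$-path, and is a *cover* if its complement is free. The free sets form the Stanley–Reisner complex $\Delta_t(G)$. We call $G$ *unmixed* if all its minimal covers have the same size. We write $\tau(G)$ for the least size of a cover.

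A *whisker* is a $t$-path $y_1\dots y_t$ with $\deg y_1=1$ and $\deg y_2=\dots=\deg y_{t-1}=2$. Its *tip* is $y_1$ and its *base* is $y_t$. A connected graph is a *suspension* if its vertices are partitioned into at least two whiskers. It is *small* if it has at most one $t$-path.

### Previous results

Campos et al. [C, Theorem 3.8] proved that the path ideal of a tree is Cohen–Macaulay exactly when the tree is a $t$-path or a suspension. They implicitly assume that every vertex lies on a $t$-path. Without that assumption, all small trees must be included.

For general $t$, the following is known beyond trees.

- Suspensions of arbitrary graphs are Cohen–Macaulay (see [BCJ]).
- For $n\ge t$, the cycle $C_n$ is Cohen–Macaulay exactly when $n\in\{t,t+1,2t+1\}$ [SKT].
- Complete multipartite graphs are treated in [DGS].

I know of classifications under a girth hypothesis only for $t\le3$. For $t=2$ and girth at least 5, see [FHN, HMT]. For $t=3$, Brešar, Hartnell and Rall [BHR] classified the unmixed graphs of girth at least 7.

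The depth of $R/I_t(T)$ is known for paths [HVT, C], as are all Betti numbers [AF]. For arbitrary trees, depth and regularity are known for $t=2$ [JK] and $t=3$ [KS, HV, DRS]. Hang and Vu [HV] note that the case of general $t$ is open. Das, Roy and Saha [DRS] found the regularity for caterpillars, and showed that the formulas valid for $t\le 3$ fail for trees when $t\ge4$.

### New results

Take a cycle with vertices $z_i$, $i\in\mathbb Z/g$, and attach one leaf to $z_i$ for each $i$ in a set $A$. Call the resulting graph *exceptional* in the following three cases.

- **(E1)** $g=2t+1$ and $A=\emptyset$.
- **(E2)** $4\mid t$, $g=2t$ and $A=D\cup(D+3)$. Here $D\subset 4\mathbb Z/g\mathbb Z$ contains exactly one of $i,\ i+t$ for each multiple $i$ of 4.
- **(E3)** $t\equiv4\pmod 7$, $g=2t-1$ and $A=\{i: i\equiv0,1,4 \pmod 7\}$.

**Theorem A.** *Let $t\ge3$, and let $G$ be a connected graph of girth at least $3t/2+3$ (trees included). The following are equivalent.*

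1. *$G$ is unmixed.*
2. *$R/I_t(G)$ is Cohen–Macaulay.*
3. *$\Delta_t(G)$ is pure and shellable.*
4. *$G$ is small, a suspension, or exceptional.*

For $t=3$ the classification is contained in [BHR]. For every $t\ge4$ it is new, to my knowledge, as are the families (E2) and (E3). In particular, **the classification for trees holds unchanged for all graphs of girth at least $2t+2$**, and (E1) shows that $2t+2$ is best possible for that statement.

Theorem A itself fails at girth $n=\lfloor3t/2\rfloor+1$. Around each vertex of a minimal cover of $C_n$, the two adjacent gaps contain at least $t-1$ vertices in total. A minimal cover of size $k\ge3$ would therefore force $n\ge k(t+1)/2>n$. So $C_n$ is unmixed, but it is not Cohen–Macaulay by [SKT]. Between this counterexample and our bound, one value of the girth remains undecided for even $t$, and two for odd $t$.

For the second result let $t\ge2$. Define an operation on $\{0,\dots,t\}$, monotone in each argument, by
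$$a\circ b=\begin{cases}\max(a,b)&\text{if }a+b\le t-2,\\ t&\text{if }\max(a,b)=t,\\ t-1&\text{otherwise.}\end{cases}$$
Consider the free $\mathbb Z[u^{\pm1},s]$-module on symbols $[a,b]$ with $0\le a<b\le t$, and set $[a,a]=0$. Define a bilinear product $*$ and a linear map $\rho$ by
$$[a,b]*[c,d]=[\,a\circ c,\ \min(a\circ d,b\circ c)\,]+u^{-1}[\,\max(a\circ d,b\circ c),\ b\circ d\,],$$
$$\rho[a,t]=[0,t]+us\,[0,a+1],\qquad \rho[a,b]=s\,[a+1,b+1]\quad(b<t).$$

**Theorem B.** *Root a tree $T$ at any vertex $r$. For a vertex $v$ with children $c_1,\dots,c_k$, where $k\ge0$, put*
$$F_v=\rho\big([0,t]*F_{c_1}*\dots*F_{c_k}\big),$$
*multiplying from left to right. Then, over every field,*
$$\sum_{i,j}\beta_{i,j}(R/I_t(T))\,u^is^j=\sum_{a=0}^{t-1}\big(\text{coefficient of }[a,t]\text{ in }F_r\big).$$
*Thus the Betti table is independent of the field and computable in polynomial time. The depth and regularity are computable with $O(t^4|V(T)|)$ additions and comparisons.*

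Two ideas are borrowed. Lemma 3 adapts the deletion of closed neighbourhoods used for well-covered graphs, as in [FHN]. Section 5 uses the splitting of filtered complexes into elementary pieces, familiar from persistent homology [ZC].

## 2. Two cyclic equations

**Lemma 1.** *Let $h:\mathbb Z/g\to\{0,1\}$ be the indicator function of $A$.*

(a) *For $g=2t$, the set $A$ is a rotation of a set in (E2) if and only if, for all $p$,*
$$h_{p+1}+h_{p+t-1}+h_{p+t+1}+h_{p-1}=1,\qquad h_ph_{p+t-3}=0.\tag{1}$$

(b) *For $g=2t-1$, the set $A$ is a rotation of the set in (E3) if and only if, for all $p$,*
$$h_{p+1}+h_{p+t-1}+h_{p+t+1}h_{p-1}=1.\tag{2}$$

*Proof.* (a) Put $e_i=h_i+h_{i+t}$. The first equation says $e_{i+2}=1-e_i$. Since $e$ has period $t$, this means that $4\mid t$ and that, after a rotation, $e$ is the indicator function of the residues $0,3$ modulo 4. The second equation then says that, for $4\mid i$, the set $A$ does not contain both $i+3$ and $i+t$. Applied to $i$ and $i+t$, this is equivalent to $i\in A\Leftrightarrow i+3\in A$.

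(b) Put $a_n=h_{nt}$. Since $2t\equiv1\pmod g$, we have $h_i=a_{2i}$, and (2) becomes
$$a_{n+1}+a_{n+4}+a_na_{n+5}=1.$$
In particular $a_na_{n+3}=0$ for all $n$. Since $g$ is odd, $a_{n+1}+a_{n+4}$ cannot always equal 1. After a shift we may therefore assume $(a_0,a_1,a_4,a_5)=(1,0,0,1)$.

Then $a_2=a_3=a_8=0$. The equations for $n=2,3,6,7$ give in turn $a_6=1$, $a_7=1$, $a_{11}=0$ and $a_{12}=1$. So the initial configuration recurs seven places later, and $a$ repeats the block $1,0,0,0,0,1,1$. Hence $7\mid g$, and $A$ consists of the residues $6,0,3$ modulo 7, which is a rotation of (E3). Conversely, this periodic sequence satisfies the equation. ∎

## 3. The listed graphs are shellable

Pure shellable complexes are Cohen–Macaulay, and Cohen–Macaulay complexes are pure. So Theorem A reduces to (4)⇒(3) and (1)⇒(4).

For an unmixed graph, a shelling is an ordering of the minimal covers with the following property: whenever $C'$ precedes $C$, replacing some vertex of $C$ by a vertex of $C'\setminus C$ gives a cover preceding $C$.

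**Proposition 2.** *If $G$ is small, a suspension, or exceptional, then $\Delta_t(G)$ is pure and shellable. Exceptional graphs have $\tau=3$.*

*Proof.* The small case is immediate.

In a suspension, a $t$-path through a vertex of a whisker contains all vertices of that whisker closer to the base. So a minimal cover has exactly one vertex on each whisker, and moving this vertex towards the base gives another cover. Ordering the minimal covers by total distance from the bases gives a shelling.

Now let $G$ be exceptional. For distinct cycle vertices $p,q$, the *gap* $(p,q)$ consists of the cycle vertices strictly between $p$ and $q$ in the increasing direction, together with their leaves. Its *size* is its number of cycle vertices. Write $p\to q$ if this gap is free. We claim:

- **(i)** Exactly one of $p\to q$ and $q\to p$ holds.
- **(ii)** In a non-free gap of size at most $t-1$, every minimal set of leaves meeting all its $t$-paths has one element.

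For (i), the two sizes sum to $g-2$. This settles (E1). In (E2), the sizes $(t-1,t-1)$ are settled by the first equation of (1). Otherwise one gap has size at least $t$, and the other has size at most $t-2$ and is free by the second equation. In (E3), the sizes $(t-1,t-2)$ are settled by (2). Otherwise one size is at least $t$ and the other is at most $t-3$.

For (ii), a gap of size at most $t-2$ contains at most one $t$-path. In a gap of size $t-1$, every $t$-path uses a leaf at one of the two end vertices. By (1) or (2) there is only one such leaf. It forms a $t$-path with the cycle vertices of the gap, so it is both necessary and sufficient.

*Purity.* A set of at least two cycle vertices is a cover exactly when its consecutive gaps are free. By (i), a cover contained in the cycle has at least three vertices. Suppose a minimal one had four consecutive vertices $p_1,\dots,p_4$. Minimality at $p_2$ and (i) would give $p_3\to p_1$, making $p_4$ redundant. So these minimal covers have size 3.

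Suppose instead that a minimal cover $C$ contains a leaf $y$. Some $t$-path meets $C$ only in $y$. It lies in a gap $(p,q)$ between consecutive cycle vertices of $C$, and this gap has size at most $t-1$. By (i), $q\to p$. By minimality and (ii), $C=\{p,q,y\}$.

*Shelling.* Label the cycle $0,\dots,g-1$. List first the minimal covers contained in the cycle, in lexicographic order. Then list the covers $\{p,q,y\}$ by increasing size of their non-free gap. Let $C'$ precede $C$.

Suppose $C=\{a<b<c\}$ and $C'=\{a'<b'<c'\}$.

- If $a'<a$, then $c\to a'\to a$. Use $\{a',b,c\}$ if $a'\to b$, and $\{a',a,b\}$ if $b\to a'$.
- If $a'=a$ and $b'<b$, use $\{a,b',c\}$ if $b'\to c$. Otherwise $b'\to c'$ forces $c'<c$, while $c'\to a$ and $a\to b$ force $c'>b$. Use $\{a,b,c'\}$.
- If $a'=a$ and $b'=b$, use $C'$.

Suppose $C=\{p,q,y\}$, with non-free gap $(p,q)$. If $C'$ has no cycle vertex in this gap, the ordering forces $C'=\{p,q,y'\}$, and we use $C'$. Otherwise let $v\in C'$ be such a vertex. If $p\to v\to q$, use $\{p,v,q\}$. If $(p,v)$ is not free, then $v\to p$, and $\{p,v,y\}$ is an earlier cover. If $(v,q)$ is not free, use $\{v,q,y\}$ in the same way. ∎

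## 4. Every unmixed graph is listed

Call a graph *standard* if it is small, a suspension, or exceptional. Let $G$ be connected and unmixed, of girth $g\ge3t/2+3$. In particular $g\ge t+5$. We prove by induction on $|V(G)|$ that $G$ is standard.

A free set $S$ *blocks* $v$ if $S\cup\{v\}$ is not free. We use three elementary facts.

- **(F1)** Some minimal cover contains all the vertices blocked by a given free set: extend the set to a maximal free set and take the complement. In particular, every vertex of a $t$-path lies in a minimal cover.
- **(F2)** A cover of size $\tau(G)$ is minimal. Each vertex $v$ of a minimal cover has a *private* $t$-path, meeting the cover only in $v$.
- **(F3)** If every $t$-path meeting a set $U$ contains a fixed vertex $x$, then every minimal cover has at most one vertex in $U$. Otherwise, replacing those vertices by $x$ would give a smaller cover.

### 4.1 Deleting a ball

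Give each edge length 1. Let $P$ be a $(t-1)$-path with midpoint $c$, which may be the midpoint of an edge. Put
$$B=\{v:\operatorname{dist}(c,v)\le t/2-1\},\qquad \Sigma=\{v:\operatorname{dist}(c,v)=t/2\},\qquad G_P=G-(B\cup\Sigma).$$

**Lemma 3.**

(a) *The union of $\Sigma$ and any minimal cover of $G_P$ is a minimal cover of $G$. Hence $\tau(G)=|\Sigma|+\tau(G_P)$, and every component of $G_P$ is standard.*

(b) *Each vertex of $G_P$ has at most one neighbour outside $G_P$.*

(c) *If $P,q_0,q_1,\dots,q_j$ is a non-backtracking walk and $j\le g-t-1$, then $q_0\in\Sigma$ and $q_1,\dots,q_j\in G_P$.*

*Proof.* Two different non-backtracking walks with the same ends have total length at least $g$. Consequently $B\cup\Sigma$ induces a tree, formed by the shortest paths from $c$. Its subtree $B$ has diameter at most $t-2$, so $B$ is free.

The shortest path from a vertex of $\Sigma$ to $c$ continues along one half of $P$ to a $t$-path. So $B$ blocks all of $\Sigma$. No edge joins $B$ to $G_P$. Thus the union of $B$ with a maximal free set of $G_P$ is a maximal free set of $G$. It follows that $G_P$ and its components are unmixed, and induction gives (a).

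A failure of (b) would give two walks from $c$ with the same end and total length $t+2<g$. In (c), if $q_i\notin G_P$ for some $i\ge1$, we would get two such walks of total length at most $t+i<g$. ∎

### 4.2 Whiskers and trees

**Lemma 4.** *If $G$ has a whisker $Y=y_1\dots y_t$, then $G=Y$ or $G$ is a suspension.*

*Proof.* Put $x=y_t$. Lemma 3 with $P=y_1\dots y_{t-1}$ shows that each component $K$ of $G-Y$ is standard, and that $\tau(G)=1+\tau(G-Y)$. Hence every minimal cover of $G$ restricts to a minimum cover of $K$.

Let $w\in K$ be adjacent to $x$. The set $\{y_2,\dots,y_t\}$ blocks $w$, so $w$ lies in a minimum cover of $K$. For a path $w=w_1,\dots,w_j$ in $K$ with $j\le t-1$, apply (F1) to the $(t-1)$-path $y_{j+2}\dots y_tw_1\dots w_j$. This gives:

> $(\dagger)$ Some minimum cover of $K$ contains all the neighbours of $w_j$ in $K$ that are off the path.

*Case 1: $K$ is small.* Then $K$ has exactly one $t$-path $Q$, its minimum covers are the single vertices of $Q$, and $w\in Q$. By $(\dagger)$, $w$ is an end of $Q$, and the first $t-1$ vertices of $Q$ have no other neighbours in $K$. Neither has the last vertex, since $Q$ is unique. So $K=Q$. The girth prevents $x$ from being adjacent to both ends. Hence $K$ is a whisker of $G$ with base $w$.

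*Case 2: $K$ is a suspension.* Its minimum covers meet each whisker once. By $(\dagger)$, every neighbour of $x$ in $K$ is a base or a tip.

Suppose $w$ is a tip. Let $w=v_1,\dots,v_{2t}$ be the path formed by its whisker and an adjacent whisker. The vertex $x$ is not adjacent to $v_{t+1}$, by the girth, nor to any of $v_{t+2},\dots,v_{2t-1}$. So
$$\{y_3,\dots,y_t,v_1\}\cup\{v_{t+1},\dots,v_{2t-1}\}$$
is free. It blocks the distinct vertices $v_2,v_t$ of one whisker, a contradiction. Thus $x$ is adjacent only to bases of $K$.

*Case 3: $K$ is exceptional.* Its diameter is at most $t+2$ and $g>t+4$, so $w$ is the only neighbour of $x$ in $K$. Label the cycle of $K$ so that $w$ is $z_0$ or the leaf at $z_0$. In the latter case $t\ge4$. Take the $(t-1)$-path that starts in $Y$, passes through $x$ and $w$, and ends at $z_0$. Its union with $\{z_3,\dots,z_{t+1}\}$ is free and blocks the four vertices $z_{-1},z_1,z_2,z_{t+2}$. This contradicts $\tau(K)=3$.

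So $V(G)$ is partitioned into whiskers. ∎

**Lemma 5.** *If $G$ is a tree, then it is small or has a whisker.*

*Proof.* Suppose $G$ is not small, and root it. Among the subtrees consisting of a vertex $x$ and its descendants, choose a minimal one $T$ that contains a $t$-path. Every $t$-path meeting $T$ contains $x$. By (F1) and (F3), a vertex of $T$ lying on some $t$-path of $G$ lies on every $t$-path of $T$. So $T$ contains a unique $t$-path $Q$, and no vertex of $T-Q$ lies on a $t$-path of $G$.

If $G-T$ were free, the same argument with $U=V(G)$ would show that $G$ is small. So, rooting at $x$, we find $T',x',Q'$ inside $G-T$ with the same properties.

The vertex $x$ splits $Q$ into two legs with $a\ge b$ vertices, where $a+b=t-1$. Define $a'\ge b'$ likewise. By symmetry assume $a\le a'$. Walking from $x$ to $x'$ and then along $Q'$ gives a path $L$ consisting of $x$ and $a$ vertices outside $T$.

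If $b\ge1$, then $L$ together with the first $b-1$ vertices of each leg of $Q$ is free. It blocks the $b$-th vertex of both legs, contrary to (F3). So $b=0$ and $L$ is a $t$-path. Every vertex of $T$ then lies on a $t$-path, and $T=Q$ is a whisker. ∎

From now on, **$G$ has a cycle and no whisker**. Put
$$m=g-t-1\ge t/2+2,$$
so that $m\ge4$. The *core* of a graph is what remains after repeatedly deleting leaves. The graph $G$ consists of its core with a rooted tree attached at each core vertex.

**Lemma 6.** *Each of these rooted trees is a path starting at its root, with at most $t-2$ further vertices.*

*Proof.* As there is no whisker, a pendant path has at most $t-2$ vertices, not counting the vertex at which it is attached. Suppose some vertex has two children, and choose such an $x$ with no other such vertex below it. Then (F3) applies to the set consisting of $x$ and its descendants. But a $(t-1)$-path starting at $x$ and running towards and then along the core blocks both children. This is a contradiction. ∎

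We call these further vertices, when there are any, the *hair* at the root.

### 4.3 The core is a cycle

**Lemma 7.** *No core vertex has three neighbours in the core.*

*Proof.* We use two properties of a suspension.

- **(S1)** Every leaf is at distance at least $t-1$ from every vertex of degree at least 3.
- **(S2)** If both ends of a path have degree at least 3, then so do all its vertices.

Suppose $x$ has core degree at least 3, and let $y$ be any core neighbour of $x$. Choose a non-backtracking walk $p_0,\dots,p_{t-1},y,x$ in the core. Let $K=K(x,y)$ be the component of $x$ in $G_{p_0\dots p_{t-2}}$. Let $K'=K'(x,y)$ be its component in $G_{p_1\dots p_{t-1}}$.

A *forward walk* is a non-backtracking walk from $x$ whose first step is not to $y$. By Lemma 3(c):

- $K$ contains $y$ but not $p_{t-1}$, and $K'$ does not contain $y$;
- both $K$ and $K'$ contain all forward walks of length at most $m-2$.

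Both components also contain the hair at each of their core vertices. Two forward core walks in different directions combine to a non-backtracking walk with $2m-3\ge t+1$ vertices. So neither $K$ nor $K'$ is small.

*Step 1: some core vertex has core degree 2.* Suppose not. By Lemma 3(b), the core vertices of $G$ lying in $K$ induce a graph of minimum degree at least 2. They therefore lie in the core of $K$. Since $x$ has three neighbours among them, $K$ is not exceptional, so it is a suspension. The first $t-1$ vertices of a whisker of $K$ then lie in one hair of $G$, contrary to Lemma 6.

Since the core is connected, we may now choose $x$ to have a neighbour $y$ of core degree 2.

*Step 2: for any such pair, $K(x,y)$ is exceptional.* Suppose it is a suspension. By (S1), $y$ carries a hair with $t-2$ vertices. Let $y'$ be another core neighbour of $x$. In $K(x,y')$, the vertex $y$ has degree 3 and still carries this hair. By (S1), $K(x,y')$ is not a suspension, so it has type (E2) or (E3). This forces $t-2=1$, whereas those types require $t\ge4$.

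*Step 3: the neighbourhood of $x$.* Thus $K$ has type (E2) or (E3). Then $3t/2+3\le g\le2t$, and the congruence conditions give $t\ge8$. Hence $m\ge6$. Every vertex reached by a forward walk of length 1, 2 or 3 therefore has the same degree in $G$, $K$ and $K'$. The core vertices among them are not leaves, so they lie on the cycle of $K$.

It follows that $x$ has degree 3, that $y$ is its leaf in $K$, and that the core vertices one or two steps forward have core degree 2. So Step 2 and this argument apply to all three neighbours $y_1,y_2,y_3$ of $x$. Let $x\,y_i\,u_i\,v_i$ be the unique core path of length 3 starting with $x\,y_i$.

For $\{i,j,k\}=\{1,2,3\}$, the cycle of $K(x,y_k)$ contains the path
$$v_i\,u_i\,y_i\,x\,y_j\,u_j\,v_j,$$
and $x$ carries a leaf there. In (E2) and (E3), every element of $A$ is at distance 3 from another element. So one of $v_i,v_j$ has degree 3. As this holds for each pair, we may assume that $v_1$ and $v_2$ both have degree 3.

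In (E2), no two elements of $A$ differ by 6. So $K(x,y_3)$ has type (E3), with $x$ in a position congruent to 4 modulo 7. Therefore $u_1,y_1,y_2,u_2$ have degree 2.

In $K'(x,y_3)$ the vertex $x$ also has degree 2. This graph thus has a path of length 6 whose ends have degree 3 and whose inner vertices have degree 2. That is impossible in a suspension by (S2), and in (E2) as just noted. It is impossible in (E3), where consecutive elements of $A$ differ by at most 3. Since $K'(x,y_3)$ is standard and not small, we have a contradiction. ∎

### 4.4 Cycles with hairs

The core is now a cycle with vertices $z_i$, $i\in\mathbb Z/g$. Let $h_i\ge0$ be the number of vertices in the hair at $z_i$. Write $G[i,j]$ for the arc $z_i,\dots,z_j$ together with its hairs, and put
$$K_p=G[p+t+1,\ p+g-1].$$
This is a tree with $m$ cycle vertices.

Apply Lemma 3 to $P=z_{p+1}\dots z_{p+t-1}$. For $p<i<p+t$, say that the hair at $i$ *crosses at $p$* if $h_i\ge\min(i-p,\,p+t-i)$. The set $\Sigma$ consists of $z_p$, $z_{p+t}$, and the vertex at that depth in each crossing hair. The components of $G_P$ are $K_p$ and pieces of hairs. So $K_p$ is standard, and
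$$\tau(G)=2+\#\{\text{hairs crossing at }p\}+\tau(K_p).\tag{3}$$

**Suppose there are no hairs.** Then $K_p$ is a standard path, so $m\le t$ or $m=2t$.

- If $m<t$, then $\tau(G)=2$. But three vertices spaced as evenly as possible leave gaps of sizes between $\lfloor t/2\rfloor$ and $t-1$, so they form a minimal cover.
- If $m=2t$, then $\tau(G)=4$. But five vertices with successive gaps $1,t-2,1,t-2,t-2$ form a minimal cover.

Hence $m=t$, and $G$ has type (E1).

**Suppose there is a hair.**

*Step 1: every $K_p$ is small.* Suppose $K_p$ is a suspension. Each of its whiskers has an end of the arc as a non-base vertex, since otherwise it would be a whisker of $G$. So there are exactly two whiskers, and $K_p$ is a path with $2t$ vertices.

If $h_i\ge1$, then $G[i-1,i+m-2]$ has a vertex of degree 3, so it is small. This forces $m\le t-1$ and $h_i+m-1\le t$. Consequently every path in any $K_p$ has at most $m+2(t-m+1)<2t$ vertices, and every $K_p$ is small.

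In particular, no $K_p$ contains a $(t+1)$-path. With $d=t-m$ we obtain
$$g=2t+1-d,\qquad 1\le d\le t/2-2,\qquad h_i\le d\ \text{ for all } i.$$

*Step 2: hairs at $i<j$ satisfy $j-i\ge\max(h_i,h_j)$.* Otherwise, after a rotation or reflection, there are hairs at $1$ and $k$ with $2\le k\le h_k$. Take a minimal cover containing $\Sigma$ for $p=0$. It contains $z_0$, the first vertex $y$ of the hair at 1, and a vertex of the hair at $k$. Replacing the last of these by $z_k$ gives another cover, which is minimal by (F2).

A private path of $y$ now lies in $G[1,k-1]$. It starts in the hair at 1 and follows the cycle to some $z_j$ with $j<k$. It then uses fewer than $j$ further vertices, because the $j$-th vertex of the hair at $j$, if present, is in $\Sigma$. Hence
$$t\le h_1+2j-1<h_1+k+h_k.$$
The right side counts the vertices of a path in $G[1,k]$. Since $k\le d<m$, this contradicts Step 1.

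*Step 3: $\tau(G)=3$.* Let $p_0=0$ be the position of a hair. For $k=1,2,3$, let $p_k$ be least such that $G[p_{k-1}+1,p_k]$ contains a $t$-path. Such a path consists of $a_k$ vertices of the hair at some $i_k>p_{k-1}$, the arc from $i_k$ to $p_k$, and $b_k$ vertices of the hair at $p_k$. Here $0\le a_k,b_k\le d$. Thus
$$p_k-p_{k-1}=t-b_k-c_k,\qquad\text{where } c_k=a_k+1-(i_k-p_{k-1})\le d.$$
If there is a hair at $p_{k-1}$, Step 2 gives $c_k\le1$. So $c_1\le1$ and $b_k+c_{k+1}\le d+1$ for $k=1,2$. Therefore
$$p_3\ge3t-\big(1+2(d+1)+d\big)=3m-3\ge g,$$
where the last inequality is the girth hypothesis. Hence $\{z_0,z_{p_1},z_{p_2}\}$ is a cover.

A hair at $i$ crosses at $i-1$, so (3) gives $\tau(G)=3$. Thus, for every $p$,
$$\#\{\text{hairs crossing at }p\}+\tau(K_p)=1.\tag{4}$$

*Step 4: $d\le2$, and every $h_i\le1$.* Suppose there is a hair at $i$. By (4) with $p=i-1$, the tree $K_{i-1}$ is free and no other hair crosses. Hence
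$$h_{i+t}<d,\qquad h_{i+t-1-f}<f\quad(1\le f\le d).\tag{5}$$

By (4) with $p=i+1-t$, the vertices $z_{i+1-t}$, $z_{i+1}$ and the first vertex of the hair at $i$ form a cover. So $\{z_{i+1-t},z_i,z_{i+1}\}$ is a minimal cover. A private path of $z_{i+1}$ follows the cycle from $z_{i+1}$ to $z_{i+g-t-e}$ for some $e\ge0$. It uses $m+1-e$ cycle vertices, so
$$h_{i+1}+h_{i-t-e}\ge d-1+e.\tag{6}$$

Suppose also that $h_{i+1}=0$. Then (6) gives $e\le1$. Since
$$i-t-e\equiv i+t-1-(d-2+e)\pmod g,$$
(5) and (6) contradict each other unless $d+e\le2$.

By (5) with $f=1$, some cycle vertex has no hair. So there is an $i$ with $h_i\ge1$ and $h_{i+1}=0$, and therefore $d\le2$.

If some $h_i=2$, then $d=2$, and $h_{i+1}=0$ by Step 2. Thus $e=0$, and (6) gives $h_{i-t}\ge1$. Now (5), applied at $i-t$, gives $h_i<2$, a contradiction.

*Step 5: conclusion.* The number of hairs crossing at $p$ is now $h_{p+1}+h_{p+t-1}$.

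If $d=1$, leaves at $i$ and $i+t-3$ would give two $t$-paths in $G[i,i+t-2]$, contrary to Step 1. So the small tree $K_p$ contains exactly $h_{p+t+1}+h_{p-1}$ paths with $t$ vertices, and (4) gives (1).

If $d=2$, then $\tau(K_p)=h_{p+t+1}h_{p-1}$, and (4) gives (2).

By Lemma 1, $G$ has type (E2) or (E3). This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

For a forest $H$, let $X(H)$ be the $\Bbbk$-vector space with basis the pairs $(W,S)$, where $S\subset W\subset V(H)$ and $S$ is free. Give $(W,S)$ the weight $u^{|W\setminus S|}s^{|W|}$. Let $\partial$ fix $W$ and act on $S$ by the augmented simplicial boundary. Then $\partial$ multiplies weights by $u$. Hochster's formula states that
$$\beta_{i,j}(R/I_t(T))=\sum_{|W|=j}\dim\widetilde H_{j-i-1}\big(\Delta_t(T[W]);\Bbbk\big).$$
So $\beta_{i,j}$ is the dimension of the homology of $X(T)$ in weight $u^is^j$.

**A filtration.** Let $T_v$ be the subtree formed by $v$ and its descendants. The *level* of a basis element $(W,S)$ of $X(T_v)$ is the largest number of vertices of a path in $S$ starting at $v$. It is 0 if $v\notin S$. The elements of level at most $e$ span a subcomplex $X^e$, and $X^0\subset\dots\subset X^{t-1}=X$.

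For such filtered complexes, filter the tensor product by
$$(X\otimes Y)^e=\sum_{a\circ b\le e}X^a\otimes Y^b.$$
If $v$ has children $c_1,\dots,c_k$, then
$$X(T_v-v)=\Bbbk\otimes X(T_{c_1})\otimes\dots\otimes X(T_{c_k}),$$
with $\Bbbk$ at level 0.

Take free sets of levels $a_1,\dots,a_k$ in these subtrees. Adding $v$ creates a $t$-path exactly when some $a_i=t-1$, or $a_i+a_j\ge t-1$ for some $i\ne j$. This is exactly when $0\circ a_1\circ\dots\circ a_k=t-1$. Otherwise this product equals $\max(0,a_1,\dots,a_k)$, and the level after adding $v$ is one more.

Hence, writing $X=X(T_v-v)$, we have
$$X(T_v)=L(X):=X\oplus\overline X\oplus vX^{t-2}.$$
The three summands correspond to $v\notin W$, $v\in W\setminus S$ and $v\in S$. Their weights are multiplied by $1$, $us$ and $s$ respectively. The first two are copies of the complex $X$, placed at level 0. In the third, levels increase by one and $\partial(vx)=\bar x-v\,\partial x$. Both $\otimes$ and $L$ respect filtered isomorphisms and direct sums.

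**Elementary complexes.** For $0\le a\le b\le t$, let $E[a,b]$ have a generator $e$ of level $a$ and a generator $f$ of level $b$, with $\partial f=e$. Any generator of level $t$ is omitted. The *weight* of a copy of $E[a,b]$ is the weight of $e$.

We show that $X(T_v)$ is a direct sum of elementary complexes whose weighted symbols add up to $F_v$. Since $\Bbbk=E[0,t]$, it suffices to compute $\otimes$ and $L$ on elementary complexes.

*Tensor products.* In $E[a,b]\otimes E[c,d]$, the generators $ee'$, $fe'$, $ef'$, $ff'$ have levels $a\circ c$, $b\circ c$, $a\circ d$, $b\circ d$. Those of level $t$ are exactly the omitted ones.

Suppose $b,d<t$. Each of $fe'$ and $ef'$ has boundary $\pm ee'$. Keep one of smaller level, and replace the other by $\partial(ff')=ef'\pm fe'$. This change of basis preserves the filtration and splits the product as
$$E[a\circ c,\ \min(a\circ d,b\circ c)]\ \oplus\ E[\max(a\circ d,b\circ c),\ b\circ d].$$
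The first summand has the weight of $ee'$, and the second has $u^{-1}$ times that weight. If $b=t$ or $d=t$, the product is just the first summand, and the second is $E[t,t]=0$. This is the rule for $*$.

*The operation $L$.* For $E[a,t]$ with $a<t$, the first summand of $L$ is $E[0,t]$. The elements $\bar e$ and $ve$ form $E[0,a+1]$, with weight multiplied by $us$.

For $E[a,b]$ with $b<t$, the first two summands are copies of $E[0,0]$. The elements $\bar f-ve$ and $vf$ form a complementary summand $E[a+1,b+1]$, with weight multiplied by $s$. Again, generators of level $t$ are omitted. This is the rule for $\rho$.

These rules turn a summand $E[a,a]$ only into summands of the same kind. Such summands may therefore be discarded, in agreement with the convention $[a,a]=0$.

Finally, $E[a,b]$ is acyclic for $b<t$, and $E[a,t]$ has one-dimensional homology for $a<t$. This proves the formula.

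**Complexity.** Let $n=|V(T)|$. There are $O(t^2)$ symbols, so the recursion uses $O(nt^4)$ polynomial operations. The polynomials have degree at most $n$ in each variable, and their coefficients are nonnegative integers bounded by $\dim X(T)\le3^n$. So the computation takes polynomial time.

No cancellation occurs. To find the projective dimension, it therefore suffices to retain the largest exponent $i$ among the monomials $u^is^j$ of each polynomial. For the regularity, retain the largest $j-i$. Sums become maxima and products become sums. The depth is $n-\operatorname{pd}(R/I_t(T))$, by the Auslander–Buchsbaum formula. ∎

**Examples.** For a path on $n$ vertices rooted at an end, $F_r=\rho^n[0,t]$. We have
$$\rho[0,t]=[0,t]+us[0,1],\qquad \rho^{t-1}[0,1]=s^{t-1}[t-1,t],\qquad \rho[t-1,t]=(1+us)[0,t].$$
So each block of $t+1$ steps can contribute $u^2$, and a final block of $t$ steps can contribute $u$. The projective dimension is $\lfloor n/(t+1)\rfloor+\lfloor (n+1)/(t+1)\rfloor$, which recovers the depth formula of [C].

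For $t=4$ and the tree consisting of an edge with two leaves at each end, the recursion gives $1+4us^4+4u^2s^5+u^3s^6$. Here the projective dimension is 3, although every minimal cover has at most two vertices.
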